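\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assume*}{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Bass's question for algebras over uncountable fields]{Bass's question on maximal submodules for algebras over uncountable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is a \emph{left max ring} if each of its nonzero left modules has a maximal submodule. Bass asked in 1960 whether a left max ring with no infinite set of orthogonal idempotents must be left perfect. Cozzens and Koifman showed that this is false for general rings. We show that it is true for all finitely generated complex algebras. More generally, let $k$ be an uncountable field of characteristic zero and let $A$ be a $k$-algebra with $\dim_k A<|k|$. We prove that if $A$ is a left max ring then $A$ is algebraic over $k$, and we deduce that Bass's question has a positive answer for $A$. The bound on the dimension is sharp. We also extend Kaplansky's theorem on injective simple modules to these algebras: every simple left $A$-module is injective if and only if $A$ is von Neumann regular with Artinian primitive factor rings. In positive characteristic we treat noetherian algebras over uncountable algebraically closed fields.
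\end{abstract}

\maketitle

\section{Introduction}

Perfect rings, the rings over which every module has a projective cover, were introduced by Bass \cite{Bass}. They owe much of their usefulness to the fact that Nakayama's lemma holds over them for all modules, whether finitely generated or not. The relevant part of Bass's characterization is the following (see also \cite[Theorem 28.4]{AF}).

\begin{theorem}[Bass]\label{thm:P}
For a ring $A$ with Jacobson radical $J$, the following conditions are equivalent:
\begin{enumerate}
\item $A$ is left perfect;
\item $A/J$ is semisimple and $J$ is left $T$-nilpotent;
\item $A/J$ is semisimple and every nonzero left $A$-module has a maximal submodule.
\end{enumerate}
A ring satisfying these conditions has no infinite set of orthogonal idempotents.
\end{theorem}

Here $J$ is \emph{left $T$-nilpotent} if for every sequence $a_1,a_2,\ldots$ in $J$ there is some $n$ with $a_1\cdots a_n=0$. All rings in this paper have an identity, and modules are left modules unless we say otherwise.

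\begin{definition}
A ring is \emph{orthogonally finite} if it has no infinite set of orthogonal idempotents. It is a \emph{left max ring} if every nonzero left module has a maximal submodule, and a \emph{left V-ring} if every simple left module is injective.
\end{definition}

Every left V-ring is a left max ring, since a nonzero module has a cyclic submodule with a simple quotient, and the quotient map extends to the whole module.

Bass \cite[p.~470]{Bass} asked whether every orthogonally finite left max ring is left perfect. The affirmative statement is often called Bass's conjecture; accounts of its history are given by Lam \cite{Lam} and Faith \cite{Faith}. It was proved for commutative rings by Hamsher \cite{Hamsher} and Koifman \cite{Koifman}, for rings satisfying a polynomial identity by Markov \cite{Markov}, and for left quasi-duo rings by Yu \cite{Yu}, who extended work of Chandran and Xue. In each of these classes the left primitive factor rings are Artinian from the outset. Without such a restriction the answer is negative, as was shown by Cozzens \cite{Cozzens} and Koifman \cite{Koifman}. In particular, Cozzens constructed simple principal ideal domains that are V-rings and are not division rings.

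Cozzens's rings are rings of differential operators with coefficients in a very large field, and they leave open what happens for finitely generated algebras. To our knowledge it was not known even whether an infinite-dimensional, finitely generated, complex noetherian domain can be a V-ring. We settle the question for all finitely generated complex algebras, with no chain condition and no hypothesis on growth or on primitive ideals. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k$ be an uncountable field of characteristic zero and let $A$ be a $k$-algebra with $\dim_k A<|k|$. If $A$ is a left max ring then $A$ is algebraic over $k$.
\end{theorem}

The hypothesis on the dimension holds whenever $A$ is countably generated. As a consequence we obtain a positive answer to Bass's question.

\begin{corollary}\label{cor:bass}
Let $k$ be an uncountable field of characteristic zero and let $A$ be a $k$-algebra with $\dim_k A<|k|$. Then $A$ is left perfect if and only if it is an orthogonally finite left max ring. If, in addition, $k$ is algebraically closed and $A$ is finitely generated, then these conditions hold if and only if $A$ is finite-dimensional.
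\end{corollary}

Cozzens's construction shows that the bound $\dim_k A<|k|$ cannot be weakened to $\dim_k A\le |k|$ over any field of characteristic zero (Example \ref{ex:cozzens}).

A second application concerns V-rings. A theorem of Kaplansky, published in \cite{RZ}, says that a commutative ring is a V-ring exactly when it is von Neumann regular. Cozzens's examples show that noncommutative V-rings need not be regular, and the relation between the two classes has been studied since the work of Michler and Villamayor \cite{MV}. The closest earlier results are those of Farkas and Snider \cite{FS}, who treated regular algebras of countable dimension and group algebras of countable groups, and of Baccella \cite{Baccella}, who extended Kaplansky's theorem to rings with Artinian primitive factor rings. For the algebras considered here we obtain a complete description, which is in particular left-right symmetric.

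\begin{theorem}\label{thm:V}
Let $k$ be an uncountable field of characteristic zero and let $A$ be a $k$-algebra with $\dim_k A<|k|$. The following conditions are equivalent:
\begin{enumerate}
\item $A$ is a left V-ring;
\item $A$ is a right V-ring;
\item $A$ is von Neumann regular and all its primitive factor rings are Artinian.
\end{enumerate}
\end{theorem}

In positive characteristic our result is less complete.

\begin{theorem}\label{thm:p}
Let $k$ be an uncountable algebraically closed field of characteristic $p>0$ and let $A$ be a left noetherian $k$-algebra with $\dim_k A<|k|$. If $A$ is a left max ring then $A$ is finite-dimensional.
\end{theorem}

To prove Theorem \ref{thm:main} we must turn a transcendental element $b\in A$ into a nonzero module with no maximal submodule. For $A=k[b]$ one takes a Pr\"ufer module, which is the union of the infinitesimal deformations of a simple module. In general we take a simple module on which $b$ has a generic eigenvalue $t$, and we deform it by moving $t$. If the first-order deformation does not split, then the analogue of the Pr\"ufer module works. But it can split, as it does when $b$ is a standard generator of the Weyl algebra. In that case the simple module carries a connection, and this gives a ring of differential operators acting by endomorphisms on a cyclic $A$-module. We then find a module over this ring of operators all of whose nonzero quotients have dimension at least $|k|$, and we induce it to $A$.

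The two cases are treated in \S 2 and \S 3 respectively. They are combined in \S 4, where we prove Theorem \ref{thm:main}, Corollary \ref{cor:bass} and Theorem \ref{thm:V}. The proof of Theorem \ref{thm:p} is in \S 5.

\section{Self-extensions under base change}

If $R$ is an algebra over a field $F$ and $K$ is an extension of $F$, we write $R_K$ for $R\otimes_F K$. In this section the characteristic is arbitrary. We first isolate the property of Pr\"ufer modules that we need.

\begin{definition}
Let $S$ be a simple module over a ring $B$. A \emph{tower} on $S$ is a $B$-module $X$ that is the union of a chain of submodules $0=X_0\subset X_1\subset X_2\subset\cdots$ such that, for every $n\ge 0$, we have $X_{n+1}/X_n\cong S$ and $X_{n+2}/X_n$ is not semisimple.
\end{definition}

\begin{lemma}\label{lem:tower}
Let $K\subseteq \Omega$ be fields, let $B$ be a $K$-algebra, and let $X$ be a tower on a simple $B$-module $S$. Then the nonzero $B_\Omega$-module $X\otimes_K\Omega$ has no maximal submodule.
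\end{lemma}

\begin{proof}
Suppose that $\phi\colon X\otimes_K\Omega\to T$ is a nonzero homomorphism to a simple $B_\Omega$-module. Let $n$ be the largest integer with $\phi(X_n\otimes_K\Omega)=0$. Then $T$ is a quotient of $(X_{n+1}/X_n)\otimes_K\Omega\cong S\otimes_K\Omega$, and so $T$ is semisimple as a $B$-module.

Now $\phi$ induces a $B$-linear map $X_{n+2}/X_n\to T$, and this map is nonzero on $X_{n+1}/X_n$ because $\phi$ is $\Omega$-linear. Since $X_{n+2}/X_n$ has length two and is not semisimple, $X_{n+1}/X_n$ is its only simple submodule. Hence $X_{n+2}/X_n$ embeds in the semisimple $B$-module $T$, a contradiction.
\end{proof}

Let $K=F(t)$ be a rational function field and let $S$ be an $R_K$-module. A \emph{connection} on $S$ is an $R$-linear map $\nabla\colon S\to S$ such that
\[
\nabla(fv)=f\nabla(v)+f'v\qquad\text{for all } f\in K,\ v\in S,
\]
where $f'=df/dt$. The next lemma is a form of the familiar fact that the Kodaira--Spencer class of a family is the obstruction to the existence of a connection.

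\begin{lemma}\label{lem:dichotomy}
Let $R$ be an $F$-algebra, let $K=F(t)$, and let $S$ be a simple $R_K$-module. Then there is a tower on $S$ or there is a connection on $S$.
\end{lemma}

\begin{proof}
Consider the module
\[
X=S\otimes_K\bigl(K((\epsilon))/K[[\epsilon]]\bigr)=\bigoplus_{j\ge1}S\epsilon^{-j}
\]
over $R\otimes_F K[[\epsilon]]$. We make $X$ into an $R_K$-module by means of the $F$-algebra homomorphism
\[
K\to K[[\epsilon]],\qquad f(t)\mapsto f(t+\epsilon)=f+f'\epsilon+\cdots .
\]
Multiplication by $\epsilon$ is a surjective $R_K$-endomorphism of $X$. Let $X_n$ be the kernel of $\epsilon^n$. Then $X$ is the union of the $X_n$, we have $X_1\cong S$, and $\epsilon^n$ induces isomorphisms $X_{n+i}/X_n\cong X_i$. So if $X_2$ is not semisimple then $X$ is a tower on $S$.

If $X_2$ is semisimple, then the surjection $X_2\to X_2/X_1\cong S$ has an $R_K$-linear section. This section has the form $v\mapsto v\epsilon^{-2}+\nabla(v)\epsilon^{-1}$ for some $R$-linear map $\nabla$. An element $f\in K$ sends $v\epsilon^{-2}+\nabla(v)\epsilon^{-1}$ to $fv\epsilon^{-2}+(f\nabla(v)+f'v)\epsilon^{-1}$. The $K$-linearity of the section therefore says that $\nabla$ is a connection.
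\end{proof}

We will apply this to the following simple modules. What matters about them is that they are localizations of cyclic $R$-modules.

\begin{lemma}\label{lem:generic}
Let $R$ be an $F$-algebra, let $b\in R$ be transcendental over $F$, and let $K=F(t)$. Then there are a simple $R_K$-module $S$ and a nonzero $s\in S$ with $bs=ts$. Moreover, the $R$-submodule $M=Rs$ has the following properties:
\begin{enumerate}
\item $tM\subseteq M$;
\item for each $v\in S$ there is a nonzero $f\in F[t]$ with $fv\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that the left ideal $R_K(b-t)$ is proper. If not, then clearing denominators gives a nonzero $f\in F[t]$ that lies in $R[t](b-t)$. The map $R[t]\to R$ given by $\sum r_it^i\mapsto\sum r_ib^i$ vanishes on $R[t](b-t)$. Hence $f(b)=0$, which is impossible.

Let $S$ be a simple quotient of $R_K/R_K(b-t)$ and let $s$ be the image of $1$. Then $bs=ts$. For $r\in R$ we have $t(rs)=r(ts)=rbs$, which gives (1). Thus $M=R[t]s$, and (2) follows from $S=R_Ks$ by clearing denominators.
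\end{proof}

\section{Modules over a ring of differential operators}

We now develop what is needed when a connection exists. We begin with a version of Amitsur's dimension argument \cite{Amitsur}.

\begin{lemma}\label{lem:amitsur}
Let $k$ be an infinite field, let $V$ be a $k$-vector space with $\dim_kV<|k|$, and let $x$ be a linear operator on $V$ such that $1-\mu x$ is surjective for every $\mu\in k$. Then every $v\in V$ is annihilated by $f(x)$ for some nonzero polynomial $f$.
\end{lemma}

\begin{proof}
For each $\mu\in k^*$ choose $v_\mu\in V$ with $(1-\mu x)v_\mu=v$. The family $(v_\mu)$ is linearly dependent, so there is a relation $\sum_{i=1}^n\alpha_iv_{\mu_i}=0$ with $n\ge 1$, the $\mu_i$ distinct and the $\alpha_i$ nonzero. Applying $\prod_j(1-\mu_jx)$ gives $f(x)v=0$, where $f(z)=\sum_i\alpha_i\prod_{j\ne i}(1-\mu_jz)$. This polynomial is nonzero since $f(\mu_1^{-1})\ne0$.
\end{proof}

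We fix the following notation for the rest of the section.

\begin{assume*}
The field $k$ has characteristic zero and $g\in k[t]$ is a nonconstant polynomial. We let $\Lambda=k[t][\theta;g\,d/dt]$ be the Ore extension in which
\[
\theta f=f\theta+gf'\qquad\text{for } f\in k[t],
\]
and we put $I=g\Lambda$ and $\Sigma=1+I$.
\end{assume*}

The ring $\Lambda$ is a left and right noetherian domain with $k$-basis $\{t^i\theta^j\}$. From $\theta g=g(\theta+g')$ and $g\theta=(\theta-g')g$ we get $g\Lambda=\Lambda g$. As $g$ is not a unit, $I$ is a proper ideal, and $\Sigma$ is a multiplicatively closed set that does not contain zero. The following lemma is a standard consequence of the Artin--Rees property (see \cite[\S 4.2]{MR}), and we include the short proof.

\begin{lemma}\label{lem:ore}
The set $\Sigma$ is a left and right Ore set in $\Lambda$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Sigma$ and $a\in\Lambda$, and consider the noetherian right module $V=\Lambda/\sigma\Lambda$. Since $\sigma\in1+I$, we have $V=VI=Vg$. Let $W=\bar a\Lambda\subseteq V$. The sets $W_n=\{v\in V: vg^n\in W\}$ are submodules because $g$ is normal. They form an ascending chain, so $W_{n+1}=W_n$ for some $n$.

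Write $\bar a=vg^{n+1}$ with $v\in V$. Then $v\in W_{n+1}=W_n$, and so $\bar a=(vg^n)g\in Wg=\bar aI$. Thus $a(1-y)\in\sigma\Lambda$ for some $y\in I$. This is the right Ore condition, and the left Ore condition is proved in the same way.
\end{proof}

We let $\Lambda_\Sigma$ denote the localization and we regard $Y=\Lambda_\Sigma/\Lambda$ as a right $\Lambda$-module. The key point of the section is that $Y$ has no nonzero quotients of small dimension.

\begin{lemma}\label{lem:key}
If $H$ is a right $\Lambda$-module with $\dim_kH<|k|$ then $\Hom_\Lambda(Y,H)=0$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $H$ by the image of a nonzero homomorphism, we may assume that $H$ is a nonzero quotient of $Y$. Then $H$ inherits two properties from $Y$: we have $H\sigma=H$ for each $\sigma\in\Sigma$, and each element of $H$ is annihilated by some element of $\Sigma$.

By the first property and Lemma \ref{lem:amitsur}, every $x\in I$ has the property that
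\begin{equation}\label{eq:locfin}
\dim_k hk[x]<\infty\qquad\text{for all }h\in H.
\end{equation}
By the second property, $g$ acts injectively on $H$. Indeed, if $hg=0$ and $h(1+gy)=0$ then $h=0$.

Applying \eqref{eq:locfin} with $x=g$, we see that $H$ is a torsion $k[t]$-module. So there are a nonzero $h\in H$ and an irreducible $\pi\in k[t]$ with $h\pi=0$. Since $hg\neq0$, the polynomial $\pi$ does not divide $g$. Let $H_n=\{v\in H:v\pi^n=0\}$ and let $x=g\theta\in I$. In $\Lambda$ we have
\[
x\pi^n=\pi^nx+n g^2\pi'\pi^{n-1}\qquad\text{for } n\ge1.
\]
Thus if $v\in H_n\setminus H_{n-1}$ then
\[
(vx)\pi^n=(v\pi^{n-1})\,ng^2\pi'.
\]
Here $v\pi^{n-1}$ is a nonzero element annihilated by $\pi$, and $ng^2\pi'$ is coprime to $\pi$ because $k$ has characteristic zero. The right-hand side is therefore nonzero and is annihilated by $\pi$. In other words, $vx\in H_{n+1}\setminus H_n$.

It follows that $hx^n\in H_{n+1}\setminus H_n$ for all $n\ge0$. These elements are linearly independent, which contradicts \eqref{eq:locfin}.
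\end{proof}

\begin{proposition}\label{prop:induce}
Let $A$ be a $k$-algebra with $\dim_kA<|k|$ and let $N$ be a left $A\otimes_k\Lambda$-module. Suppose that $N=As$ for some element $s$ whose annihilator in $\Lambda$ is zero. Then $Y\otimes_\Lambda N$ is a nonzero $A$-module with no maximal submodule.
\end{proposition}

\begin{proof}
The module $Y\otimes_\Lambda N$ is the cokernel of the natural map $N\to\Lambda_\Sigma\otimes_\Lambda N$. Suppose that it is zero. Then $\Lambda_\Sigma\otimes_\Lambda N$ is a quotient of $N$, so it has dimension less than $|k|$. The elements $1-\mu g\in\Sigma$, for $\mu\in k$, act bijectively on it. By Lemma \ref{lem:amitsur} there is a nonzero polynomial $f$ such that $f(g)$ annihilates $1\otimes s$. This means that $\sigma f(g)s=0$ in $N$ for some $\sigma\in\Sigma$. But $\sigma f(g)$ is a nonzero element of $\Lambda$, since $\Lambda$ is a domain and $g$ is nonconstant. This contradicts the hypothesis on $s$, and so $Y\otimes_\Lambda N\ne0$.

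Now let $T$ be a simple $A$-module. The space $H=\Hom_A(N,T)$ is a right $\Lambda$-module, and evaluation at $s$ embeds it $k$-linearly in $T$. Since $T$ is cyclic, we have $\dim_kH\le\dim_kA<|k|$. Adjunction and Lemma \ref{lem:key} now give
\[
\Hom_A(Y\otimes_\Lambda N,T)\cong\Hom_\Lambda(Y,H)=0.
\]
Hence $Y\otimes_\Lambda N$ has no simple quotient.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and its consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that some $b\in A$ is transcendental over $k$. We will construct a nonzero $A$-module with no maximal submodule.

As in the proof of \cite[Lemma 2.1]{BWW}, we first descend to a small field of definition. Choose a $k$-basis of $A$ containing $1$ and $b$. Let $F$ be the subfield of $k$ generated by the structure constants of this basis, and let $R$ be the $F$-span of the basis. Then $R$ is an $F$-algebra containing $b$, we have $A=R\otimes_Fk$, and
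\[
|F|\le\max(\aleph_0,\dim_kA)<|k|.
\]
Let $K=F(t)$ and let $S$, $s$ and $M=Rs$ be as in Lemma \ref{lem:generic}. By Lemma \ref{lem:dichotomy} there are two cases.

Suppose first that there is a tower $X$ on $S$. Since $k$ is uncountable and $|F|<|k|$, some element of $k$ is transcendental over $F$. Sending $t$ to this element embeds $K$ in $k$, and then $A\cong R_K\otimes_Kk$. By Lemma \ref{lem:tower}, $X\otimes_Kk$ is a nonzero $A$-module with no maximal submodule.

Suppose instead that there is a connection $\nabla$ on $S$. In this case we do not embed $K$ in $k$, and $t$ remains an indeterminate. By Lemma \ref{lem:generic}(2) there is a nonzero $g\in F[t]$ with $g\nabla(s)\in M$. By Lemma \ref{lem:generic}(1) we may multiply $g$ by $t$, so we may assume that $g$ is nonconstant. The operator $\theta=g\nabla$ on $S$ is $R$-linear and satisfies $\theta f=f\theta+gf'$ for $f\in F[t]$. Since $\theta s\in M$, we have $\theta M=R\theta s\subseteq M$. Thus $F[t][\theta;g\,d/dt]$ acts on $M$ by $R$-module endomorphisms. It follows that
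\[
N=M\otimes_Fk
\]
is a module over $A\otimes_k\Lambda$, where $\Lambda=k[t][\theta;g\,d/dt]$, and that $N$ is generated over $A$ by $s\otimes1$.

We claim that the annihilator of $s\otimes 1$ in $\Lambda$ is zero. Let $u$ be the $K$-linear operator $v\mapsto(b-t)v$ on $S$. As $\theta$ commutes with $b$, we have $u\theta=\theta u+g$. As $g$ commutes with $u$, this gives
\[
u^n\theta=\theta u^n+ngu^{n-1}\qquad\text{for }n\ge1.
\]
So if $u^nv=0$ and $u^{n-1}v\ne0$, then $u^n\theta v=ngu^{n-1}v$ is nonzero and $u^{n+1}\theta v=0$. Starting from $us=0$, we find that $\theta^js$ lies in $\ker u^{j+1}\setminus\ker u^j$ for every $j\ge0$. The elements $\theta^js$ are therefore linearly independent over $K$. Hence the elements $t^i\theta^js$ of $M$ are linearly independent over $F$, and their images in $N$ are linearly independent over $k$. This proves the claim.

Proposition \ref{prop:induce} now supplies a nonzero $A$-module with no maximal submodule.
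\end{proof}

To pass from Theorem \ref{thm:main} to its consequences we use the following well-known fact, which holds in any characteristic.

\begin{lemma}\label{lem:semiperfect}
If $A$ is an orthogonally finite algebraic algebra over a field $k$, then $A/J(A)$ is semisimple. If $k$ is algebraically closed, then $A/J(A)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Since $A$ is orthogonally finite, $1$ is a finite sum of orthogonal primitive idempotents. Let $e$ be one of them and let $a\in eAe$. The unital subalgebra of $eAe$ generated by $a$ is finite-dimensional and commutative and has no nontrivial idempotents. So $a$ is nilpotent or is a unit of $eAe$. Thus each $eAe$ is local, and $A$ is semiperfect by \cite[Theorem 27.6]{AF}. The last assertion holds because the only algebraic division algebra over an algebraically closed field is the field itself.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bass}]
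A left perfect ring is an orthogonally finite left max ring by Theorem \ref{thm:P}. Conversely, suppose that $A$ is an orthogonally finite left max ring, and let $J=J(A)$. Then $A$ is algebraic by Theorem \ref{thm:main}, so $A/J$ is semisimple by Lemma \ref{lem:semiperfect}. Hence $A$ is left perfect by Theorem \ref{thm:P}.

Suppose in addition that $k$ is algebraically closed and that $A\neq0$ is generated by $x_1,\ldots,x_d$. By Lemma \ref{lem:semiperfect} we can write $A=V\oplus J$, where $V$ is a finite-dimensional subspace containing $1$. Choose a finite-dimensional subspace $U\subseteq J$ with $x_iV\subseteq V+U$ for all $i$. Then $V+AU$ is a left ideal containing $1$, and so $J=AU$. Let $W=VU$, which is a finite-dimensional subspace of $J$ containing $U$. Then $J=VU+JU\subseteq W+JW$, and therefore
\[
J\subseteq W+W^2+\cdots+W^n+JW^n\qquad\text{for all } n\ge 1.
\]
Since $J$ is left $T$-nilpotent, K\"onig's lemma applied to the nonzero products of elements of a basis of $W$ shows that $W^n=0$ for some $n$. Thus $J$ is finite-dimensional, and so is $A$. Conversely, every finite-dimensional algebra is left perfect.
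\end{proof}

For Theorem \ref{thm:V} we need two published results. Baccella \cite{Baccella} proved that a ring whose left primitive factor rings are Artinian is a left V-ring if and only if it is von Neumann regular. Also, the left primitive factor rings of a von Neumann regular ring are all Artinian if and only if its right primitive factor rings are all Artinian \cite[Theorem 6.2]{Goodearl}. In particular, condition (3) of Theorem \ref{thm:V} is left-right symmetric. The count of dimensions in the proof below follows Farkas and Snider \cite{FS}.

\begin{proof}[Proof of Theorem \ref{thm:V}]
By symmetry it is enough to show that (1) and (3) are equivalent. By Baccella's theorem it is then enough to show that if $A$ is a left V-ring then its left primitive factor rings are Artinian.

A left V-ring is a left max ring, so $A$ is algebraic by Theorem \ref{thm:main}. Let $S$ be a simple $A$-module, let $P$ be its annihilator, and let $B=A/P$. Then $S$ is a faithful injective $B$-module. Suppose that $B$ contains nonzero orthogonal idempotents $e_0,e_1,\ldots$. By injectivity, the restriction map
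\[
S\cong\Hom_B(B,S)\longrightarrow\Hom_B\Bigl(\bigoplus_{i\ge0}Be_i,\,S\Bigr)\cong\prod_{i\ge0}e_iS
\]
is surjective. Choose a nonzero $v_i\in e_iS$ for each $i$. The elements $(\mu^iv_i)_{i\ge0}$, for $\mu\in k^*$, are linearly independent by Vandermonde's determinant. Hence $\dim_kS\ge|k|$, which is impossible because $S$ is cyclic.

So $B$ is orthogonally finite and algebraic, and $J(B)=0$. By Lemma \ref{lem:semiperfect}, $B$ is Artinian.
\end{proof}

The following example, which is Cozzens's \cite{Cozzens} with the cardinalities recorded, shows that the bound on the dimension is sharp in Theorem \ref{thm:main}, Corollary \ref{cor:bass} and Theorem \ref{thm:V}.

\begin{example}\label{ex:cozzens}
Let $k$ be any field of characteristic zero, with the zero derivation. Let $(L,\delta)$ be a differentially closed extension of $k$ with $|L|=|k|$. Then $B=L[y;\delta]$ is a $k$-algebra with $\dim_kB\le|k|$, and it is a principal left ideal domain. Every nonzero element of $B$ acts surjectively on the simple module $L$, so this module is injective. Every element of $B$ of positive degree in $y$ annihilates a nonzero element of $L$, so every simple $B$-module is isomorphic to $L$. Thus $B$ is an orthogonally finite left V-ring. Being a domain that is not a division ring, it is not algebraic, left perfect or von Neumann regular.
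\end{example}

\section{Positive characteristic}

The arguments of \S 3 fail in characteristic $p$, where differential operators are linear over the field of $p$-th powers. For noetherian algebras this same fact can be used to rule out a connection altogether. We need the following result of Bell, Wu and Wu \cite[Lemma 2.1]{BWW}.

\begin{theorem}[Bell--Wu--Wu]\label{thm:BWW}
Let $k$ be an uncountable algebraically closed field and let $A$ be a $k$-algebra with $\dim_kA<|k|$. For every algebraically closed extension $\Omega$ of $k$ with $|\Omega|=|k|$, the rings $A_\Omega$ and $A$ are isomorphic.
\end{theorem}

\begin{lemma}\label{lem:tsen}
Let $k$ and $A$ be as in Theorem \ref{thm:BWW}, and suppose that $A$ is left noetherian. Let $L=k(z)$ be a rational function field and let $U$ be a simple $A_L$-module. Then $\End_{A_L}(U)$ is commutative.
\end{lemma}

\begin{proof}
Let $\Delta=\End_{A_L}(U)$ and let $\Omega$ be an algebraic closure of $L$. The ring $A_\Omega$ is left noetherian by Theorem \ref{thm:BWW}. Let $T$ be a simple quotient of the cyclic $A_\Omega$-module $U\otimes_L\Omega$. The division algebra $\End_{A_\Omega}(T)$ has dimension less than $|\Omega|$ over $\Omega$. It is therefore algebraic by Lemma \ref{lem:amitsur}, and so it equals $\Omega$.

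The kernel of $U\otimes_L\Omega\to T$ is finitely generated. Hence there are a finite extension $L'$ of $L$ inside $\Omega$ and an $A_{L'}$-module quotient $T'$ of $U\otimes_LL'$ with $T'\otimes_{L'}\Omega\cong T$. Then $T'$ is simple. Since $\End_{A_{L'}}(T')\otimes_{L'}\Omega$ embeds in $\End_{A_\Omega}(T)$, we also have $\End_{A_{L'}}(T')=L'$.

As an $A_L$-module, $T'$ is a nonzero quotient of a finite direct sum of copies of $U$, so it contains a copy of $U$. This gives an $L$-linear embedding
\[
\Delta\hookrightarrow\Hom_{A_L}(U,T')\cong\Hom_{A_{L'}}(U\otimes_LL',T').
\]
The space on the right is finite-dimensional over $L'$, because $U\otimes_LL'$ has finite length. So $\Delta$ is finite-dimensional over $k(z)$, and it is commutative by Tsen's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
We first show that $A$ is algebraic. Suppose that $b\in A$ is transcendental. Let $K=k(t)$, and let $S$ and $M$ be given by Lemma \ref{lem:generic} with $F=k$ and $R=A$. The noetherian $A$-module $M$ has finite uniform dimension, say $m$. By Lemma \ref{lem:generic}(2), any finite subset of $S$ is carried into $M$ by some nonzero $f\in k[t]$, and multiplication by $f$ is an $A$-module automorphism of $S$. So $S$ does not contain a direct sum of more than $m$ nonzero $A$-submodules.

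For a power $q$ of $p$, let $B_q=A\otimes_kk(t^q)$. Then $S$ is finitely generated over $B_q$, so it has a maximal $B_q$-submodule $S'$. The kernel of the $B_q$-linear map
\[
S\to(S/S')^q,\qquad v\mapsto(t^iv+S')_{0\le i<q},
\]
is $\{v:Kv\subseteq S'\}$. This is a proper $A_K$-submodule of $S$, and hence it is zero. Thus $S$ is a semisimple $B_q$-module, and its length is at most $m$.

Choose $q$ for which this length is as large as possible, and let $U$ be a simple $B_q$-module summand of $S$. By the choice of $q$, the module $U$ is still simple over $B_{pq}$. Put $z=t^q$. Then $U$ is simple over both $A\otimes_kk(z)$ and $A\otimes_kk(z^p)$.

Suppose that $U$ has a connection $\nabla$ with respect to $d/dz$. Since $d/dz$ vanishes on $k(z^p)$, both $\nabla$ and multiplication by $z$ are endomorphisms of $U$ over $A\otimes_kk(z^p)$. They satisfy $\nabla z-z\nabla=1$, which contradicts Lemma \ref{lem:tsen}. By Lemma \ref{lem:dichotomy} there is therefore a tower on the $A\otimes_kk(z)$-module $U$.

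Let $\Omega$ be an algebraic closure of $k(z)$. Lemma \ref{lem:tower} shows that $A_\Omega$ is not a left max ring. But $A_\Omega\cong A$ as rings by Theorem \ref{thm:BWW}, a contradiction. So $A$ is algebraic.

A left noetherian ring is orthogonally finite. By Lemma \ref{lem:semiperfect}, $A/J$ is finite-dimensional, where $J=J(A)$. The radical of an algebraic algebra is nil, so $J$ is nilpotent by Levitzki's theorem. Each $J^i/J^{i+1}$ is a finitely generated $A/J$-module, and it follows that $A$ is finite-dimensional.
\end{proof}

We have not been able to decide whether Theorem \ref{thm:main} holds in positive characteristic without the extra hypotheses of Theorem \ref{thm:p}. The noetherian hypothesis was used to bound the uniform dimension of $M$ and in Lemma \ref{lem:tsen}, and algebraic closure was used for Theorem \ref{thm:BWW} and for Tsen's theorem. Our methods also say nothing about finitely generated algebras over countable fields, where the dimension count of Lemma \ref{lem:amitsur} is not available.

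\end{document}
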